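\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Boundary discrete time crystal beyond all orders of interaction in a weakly disordered spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The end spin of a driven Ising chain oscillates at half the drive frequency when the chain carries a Majorana $\pi$ mode. This boundary discrete time crystal (DTC) is exact for free fermions, but under generic interactions long lifetimes have been proved only near flat-band limits. Here we prove that arbitrarily weak disorder in the couplings and fields stabilizes it at every gapped point of the $\pi$-mode region. For almost every sample and every symmetry-preserving finite-range perturbation of small strength $g$, the sub-harmonic response lasts at least $\exp[c\ln^2(1/g)/\ln\ln(1/g)]$ periods. The bound is uniform in the initial state and in the length of a long chain. If no zero mode accompanies the $\pi$ mode, the symmetry is not needed, and any such perturbation leaves a lifetime of at least $\exp[c\ln^{3/2}(1/g)/\ln\ln(1/g)]$. The main ingredient is a lower bound on all many-particle small denominators that holds at any localization length. We also show that the conditions cannot be dropped. Without disorder a symmetric perturbation destroys the response in a time of order $g^{-2}$, and with a zero mode a symmetry-breaking field removes it in a time of order $g^{-1}$.
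\end{abstract}

\maketitle

\section{Introduction}

Periodic driving gives access to orders that have no counterpart in equilibrium. A prominent one is the discrete time crystal (DTC), whose observables respond at a fraction of the drive frequency and keep doing so when the drive is perturbed~\cite{Khemani,Else}. Floquet superconductors offer a version that lives at a boundary. Their Majorana edge mode at quasi-energy $\pi/T$~\cite{Jiang,Thakurathi} changes sign once per period $T$. In spin language this is a period-doubled oscillation of the end spin, which has been observed on a superconducting processor~\cite{Mi}. Xu and Deng~\cite{XuDeng} related this boundary DTC to the topological invariants of a solvable chain. They found numerically that it survives random transverse fields, which keep the chain free and symmetric, and that it collapses under symmetry-breaking longitudinal fields. They left interacting chains open.

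With interactions of strength $g$, the question is how long the oscillation lasts. Exact edge modes exist in specially structured models~\cite{Vernier,Moudgalya}. For generic perturbations, prethermalization theorems give exponential or stretched-exponential lifetimes~\cite{ADHH,EFKN,EBN,Verreet}. However, they expand around a drive made of commuting terms, and the distance from that flat-band limit counts as part of the perturbation. For fixed dispersive bands, perturbative estimates and numerics give only a power of $1/g$~\cite{Yeh}. Studies of finite chains indicate that a $\pi$ mode is rather insensitive to longitudinal fields~\cite{Schmid}, unless a zero mode is also present~\cite{Mockel}. Many-body localization would make the lifetime infinite~\cite{Keyserlingk}, but the available proofs treat static, nearly diagonal Hamiltonians and need either an assumption on level statistics or heavy-tailed disorder~\cite{Imbrie,Borgnia}. The closest rigorous result at weak disorder is classical. De Roeck, Huveneers and Pro\'sniak~\cite{DHP} showed that a disordered anharmonic chain decorrelates more slowly than any power of the anharmonicity. Their control of small denominators relies on the frequencies being square roots of the eigenvalues of an Anderson operator. To our knowledge, no lifetime beyond a power of $1/g$ has been established for the boundary DTC at a fixed generic point of its phase diagram.

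In this work, we establish such a lifetime at every gapped point of the $\pi$-mode region of the driven Ising chain, for disorder of arbitrarily small width. The perturbation can be any finite-range interaction acting on the whole chain, and in the phase without a zero mode it can break the Ising symmetry. We need no assumption on level statistics or on the localization length. The new step is a proof that no signed sum of bulk quasi-energies comes too close to $0$ or $\pi/T$, with explicit dependence on the number of terms. This lets us dress the $\pi$ mode to an order that grows as $g\to0$. The resulting time scale has the form known for weakly coupled classical oscillators~\cite{Cong}, but here the coupling between sites is not small.

The presentation proceeds in five steps. Section~\ref{sec:model} defines the chain and its response. Section~\ref{sec:phases} describes the topological phases and excludes many-particle resonances. Section~\ref{sec:DTC} states and proves the lifetime bound. Section~\ref{sec:robust} shows that its conditions are needed, and Section~\ref{sec:sum} summarizes. Three appendices complete the proofs.

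\section{Model: Periodically Driven Spin Chain with Disorder}
\label{sec:model}

We take $N$ spins and a period $T=t_1+t_2=1$. The Hamiltonian is $H_1+gV(t)$ during the first $t_1$ of each period and $H_2+gV(t)$ during the remaining $t_2$, where
\begin{equation}
H_1=\sum_{j=1}^{N-1}J_jX_jX_{j+1},\qquad H_2=\sum_{j=1}^Nh_jZ_j,\qquad V(t)=\sum_{j=1}^NV_j(t).
\end{equation}
At $g=0$ this is the Ising member of the family in Ref.~\cite{XuDeng}, with site-dependent coefficients. Each $V_j(t)$ is Hermitian, periodic and piecewise continuous in $t$. It has norm at most $1$ and acts within a fixed distance $R$ of spin $j$. Otherwise it is arbitrary, and it may depend on the sample. We call $V$ symmetry-preserving if every $V_j$ commutes with $\prod_lZ_l$.

In the interaction picture the Floquet operator is
\begin{equation}
U=U_0W,\qquad U_0=e^{-iH_2t_2}e^{-iH_1t_1},\qquad W=\mathcal T\exp\Big(-ig\int_0^1V(t)\,dt\Big).
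\end{equation}
Since $H_1$ and $H_2$ each consist of commuting terms, this change of picture only increases $R$ by one. We therefore keep the symbol $V(t)$.

The Jordan-Wigner transformation defines Majorana operators $\gamma_{2j-1}=Z_1\cdots Z_{j-1}X_j$ and $\gamma_{2j}=Z_1\cdots Z_{j-1}Y_j$. We write $\gamma(f)=\sum_xf_x\gamma_x$ and introduce the angles
\begin{equation}
\theta_{2j-1}=2h_jt_2,\qquad\theta_{2j}=2J_jt_1,\qquad\kappa_x=\tan(\theta_x/2).
\end{equation}
Then $U_0^\dagger\gamma(f)U_0=\gamma(Of)$ with $O=O_eO_o$. The matrix $O_o$ ($O_e$) acts on every pair $(f_x,f_{x+1})$ with $x$ odd (even) as
\begin{equation}
\label{gate}
\begin{pmatrix}\cos\theta_x&\sin\theta_x\\-\sin\theta_x&\cos\theta_x\end{pmatrix},
\end{equation}
and $O_e$ leaves the two end sites unchanged.

The angles are independent random variables. The odd ones share a bounded density supported in a compact interval $I_o\subset(0,\pi)$, and the even ones share a bounded density supported in a compact interval $I_e\subset(0,\pi)$. These intervals may be arbitrarily short. Throughout, $c,C,A,\mu$ denote positive constants that do not depend on $g$, $N$, the sample or the choice of $V$ with given $R$. Their values may change from line to line.

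To measure the sub-harmonic response in a window of $n$ periods starting after period $n_0$, we use
\begin{equation}
\mathcal M(B)=\frac1n\sum_{t=n_0+1}^{n_0+n}(-1)^t\,U^{-t}BU^t .
\end{equation}
For $n_0=0$, the expectation of $\mathcal M(X_1)$ is the response function $A_X(\pi/T)$ of Ref.~\cite{XuDeng}. The triangle inequality and a telescoping sum give
\begin{equation}
\label{tele}
\|\mathcal M(B)\|\le\|B\|,\qquad\|\mathcal M(U^\dagger BU+B)\|\le2\|B\|/n .
\end{equation}
These hold in the operator norm and in the normalized Hilbert-Schmidt norm $\|\cdot\|_{\rm HS}$.

\section{Floquet topological phases}
\label{sec:phases}

In this section $O$ refers to the first $L$ spins with open ends, which we call the box. It has $M=2L$ Majorana sites, and $M$ is large.

\subsection{Edge modes}

We consider two phases, defined by conditions on all $\theta\in I_o$ and $\theta'\in I_e$:
\begin{equation}
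\pi\text{ phase: }\ \theta+\theta'>\pi,\ \ \theta>\theta';\qquad\quad 0\pi\text{ phase: }\ \theta+\theta'>\pi,\ \ \theta<\theta'.
\end{equation}
Every gapped clean chain with angles in $(0,\pi)$ and a $\pi$ mode lies in one of them, and so does any weakly disordered version of it.

Substitution in Eq.~\eqref{gate} shows that on the half-line $Of^\pi=-f^\pi$ and $Of^0=f^0$, where
\begin{equation}
f^\pi_{x+1}=(-1)^x\kappa_x^{-1}f^\pi_x,\qquad f^0_{x+1}=\kappa_x^{(-1)^{x+1}}f^0_x .
\end{equation}
The vector $f^\pi$ decays exponentially in both phases and $f^0$ does so in the $0\pi$ phase, uniformly in the sample. We normalize them with positive first entries and put $\psi_\pi=\gamma(f^\pi)$ and $\psi_0=\gamma(f^0)$, truncating the vectors in a finite chain. In particular,
\begin{equation}
(f^\pi_1)^2=\Big(\sum_{x\ge1}\prod_{y<x}\kappa_y^{-2}\Big)^{-1}\ge c .
\end{equation}
The right end of the box carries mirror images of these modes.

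To locate the rest of the spectrum, let $\Delta>0$ be the minimum of $|\cos\theta\pm\cos\theta'|$ over $I_o\times I_e$ and both signs. If $f_1=f_M=0$, then
\begin{equation}
\label{gap}
|(O\pm1)f|\,|f|\ge\big|{\rm Re}\langle f,(O_o\pm O_e^{-1})f\rangle\big|\ge\Delta|f|^2 ,
\end{equation}
because the Hermitian part of $O_o\pm O_e^{-1}$ is diagonal, with interior entries $\cos\theta\pm\cos\theta'$ of one sign. Hence at most two eigenvalues lie closer than $\Delta$ to $-1$, and at most two lie that close to $+1$. In the $\pi$ phase with the lower sign, the end entries have the same sign as the others, so there is no eigenvalue near $+1$.

The truncated edge modes are eigenvectors up to errors $e^{-cM}$, so they account for all these exceptional eigenvalues. The corresponding spectral subspaces have real orthonormal bases within $e^{-cM}$ of the edge modes. All other eigenvalues form pairs $e^{\pm i\epsilon_\alpha}$, with $\epsilon_\alpha$ in the compact interval
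\begin{equation}
I=\{\epsilon\in(0,\pi):|e^{i\epsilon}\pm1|\ge\Delta\}.
\end{equation}
We call these the bulk modes. Their number does not depend on the sample.

\subsection{Bulk modes}

Let $Ou=e^{i\epsilon}u$ and $v=O_ou$. Denote by $(a_x,b_x)$ and $(a_x',b_x')$ the input and output of the rotation on bond $x$. For odd $x$ they are $(u_x,u_{x+1})$ and $(v_x,v_{x+1})$. For even $x$ we take $e^{-i\epsilon/2}(v_x,v_{x+1})$ and $e^{i\epsilon/2}(u_x,u_{x+1})$. In both cases
\begin{equation}
a_x'-a_x=\kappa_x(b_x'+b_x),\quad b_x'-b_x=-\kappa_x(a_x'+a_x),\quad a'_{x+1}=e^{i\epsilon/2}b_x,\quad a_{x+1}=e^{-i\epsilon/2}b_x',
\end{equation}
and the boundary conditions are $b_0=b_0'$ and $a_M=a_M'$. Write $a_x'=i^x(\xi_x+i\zeta_x)$ and $a_x=i^x(\xi_x-i\zeta_x)$. Then $b_x=i^x(\kappa_x\xi_x+i\zeta_x/\kappa_x)$, and the column vector $\varphi_x=(\xi_x,\zeta_x)$ obeys
\begin{equation}
\label{transfer}
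\varphi_{x+1}=\mathsf T_x\varphi_x,\qquad \mathsf T_x={\rm Rot}(\epsilon/2)\,\mathsf K_x,\qquad \mathsf K_x=\begin{pmatrix}0&1/\kappa_x\\-\kappa_x&0\end{pmatrix}.
\end{equation}
Here Rot is the counterclockwise rotation, $\varphi_1\propto(\cos\frac\epsilon2,\sin\frac\epsilon2)$ and $\varphi_M\propto(1,0)$. Thus every eigenvalue is simple, $\varphi$ can be chosen real, and $|u_x|=|\varphi_x|$.

Fix any $p\ge2$, on which the constants may depend. Appendix~\ref{app:loc} shows that, with probability at least $1-M^{-p}/2$, the normalized bulk modes $u_\alpha$ have centers $x_\alpha$ such that
\begin{align}
|u_\alpha(x)|&\le M^Ae^{-\mu|x-x_\alpha|},\label{loc}\\
|\epsilon_\alpha-\epsilon_\beta|&\ge\sigma\qquad(\alpha\ne\beta),\label{spacing}
\end{align}
where $\sigma$ is a fixed negative power of $M$.

\subsection{Absence of many-particle resonances}

Interactions involve the sums $m\cdot\epsilon=\sum_\alpha m_\alpha\epsilon_\alpha$ with $m_\alpha\in\{0,\pm1\}$. Let $|m|=\sum_\alpha|m_\alpha|$. We now prove that, with probability at least $1-M^{-p}$, Eqs.~\eqref{loc} and \eqref{spacing} hold together with
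\begin{equation}
\label{nonres}
{\rm dist}(m\cdot\epsilon,\pi\mathbb Z)\ge M^{-A|m|}\qquad\text{for all }m\ne0 .
\end{equation}
The difficulty is that the $\epsilon_\alpha$ are correlated, so their fluctuations could cancel in the sum~\cite{Fishman,DHP}. We exclude this by showing that their gradients are eigenvectors of one matrix. That matrix is a lattice analogue of the recursion operator for squared eigenfunctions in soliton theory~\cite{AKNS}. Independence of such gradients is also familiar from inverse spectral theory~\cite{PT}.

For a normalized bulk mode, define $n_x=\xi_x^2+\zeta_x^2$, $d_x=\xi_x^2-\zeta_x^2$ and $q_x=2\xi_x\zeta_x$. We set $q_0=0$ and note that $q_M=0$. First-order perturbation theory gives
\begin{equation}
\label{HF}
\frac{\partial\epsilon}{\partial\theta_x}=2\,{\rm Im}(\bar a_xb_x)=\frac{2q_x}{\sin\theta_x},\qquad\Big|\frac{\partial\epsilon}{\partial\theta_x}\Big|\le1 .
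\end{equation}
Denote the same three quadratic quantities of $\mathsf K_x\varphi_x$ by $n_{x+1}$, $d_x'$ and $-q_x$. The form of $\mathsf K_x$ implies
\begin{equation}
n_{x+1}-n_x=\cos\theta_x\,(d_x'-d_x),\qquad d_x'+d_x=\cos\theta_x\,(n_x+n_{x+1}).
\end{equation}
The rotation in Eq.~\eqref{transfer} turns the pair $(d,q)$ by the angle $\epsilon$, so
\begin{equation}
d_x\sin\epsilon=q_{x-1}+q_x\cos\epsilon,\qquad d_x'\sin\epsilon=q_{x+1}+q_x\cos\epsilon .
\end{equation}
Eliminating $d$ and $d'$ and writing $\tilde n_x=n_x\sin\epsilon$, we obtain for $1\le x<M$
\begin{align}
\tilde n_{x+1}&=\tilde n_x+\cos\theta_x\,(q_{x+1}-q_{x-1}),\qquad\tilde n_1=q_1,\label{rec1}\\
2\cos\epsilon\;q_x&=\cos\theta_x\,(\tilde n_x+\tilde n_{x+1})-q_{x+1}-q_{x-1}.\label{rec2}
\end{align}
Equation~\eqref{rec1} expresses $\tilde n$ linearly in $q$ with no reference to $\epsilon$, and it gives $|\tilde n_x|\le(2M-1)\|q\|_\infty$. Therefore Eq.~\eqref{rec2} reads
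\begin{equation}
\mathsf Dq^\alpha=2\cos\epsilon_\alpha\;q^\alpha,\qquad\|\mathsf D\|_{\infty\to\infty}\le4M,
\end{equation}
with the same matrix $\mathsf D$ for every bulk mode. Since $\sum_x\tilde n_x=\sin\epsilon$, we also have $\|q^\alpha\|_\infty\ge c/M^2$.

Fix $m\neq0$ and an index $\alpha$ with $m_\alpha\ne0$. Apply to $\sum_\beta m_\beta q^\beta$ the product of the factors $\mathsf D-2\cos\epsilon_\beta$ over all $\beta\ne\alpha$ with $m_\beta\ne0$. Only the term $q^\alpha$ survives. Each factor has norm at most $6M$, and under Eq.~\eqref{spacing} it multiplies $q^\alpha$ by a number of modulus at least $c\sigma$. By Eq.~\eqref{HF}, whenever Eq.~\eqref{spacing} holds,
\begin{equation}
\label{grad}
\max_x\Big|\frac{\partial(m\cdot\epsilon)}{\partial\theta_x}\Big|\ge\lambda:=\Big(\frac{c\sigma}{M^2}\Big)^{|m|}.
\end{equation}

To turn this into a probability, label the $\epsilon_\alpha$ in increasing order and freeze all angles except $\theta_x$. Cut its range into pieces of length $h=c\lambda\sigma/M$. Suppose a piece contains a point where Eq.~\eqref{spacing} holds and $|\partial(m\cdot\epsilon)/\partial\theta_x|\ge\lambda$. By Eq.~\eqref{HF} the spacing stays above $\sigma/2$ on that piece. Second-order perturbation theory then bounds the second derivative of $m\cdot\epsilon$ by $CM/\sigma$. So $m\cdot\epsilon$ is monotone on the piece, with slope at least $\lambda/2$ in modulus, and it varies by less than $1$. The part of the piece where ${\rm dist}(m\cdot\epsilon,\pi\mathbb Z)<\delta$ thus has length at most $C\delta/\lambda$. Summing over the pieces and over $x$, and using the bounded densities, gives
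\begin{equation}
\mathbb P\big[\text{Eq.~\eqref{spacing} holds and }{\rm dist}(m\cdot\epsilon,\pi\mathbb Z)<\delta\big]\le\frac{CM\delta}{h\lambda}\le\delta\,M^{C|m|}.
\end{equation}
There are at most $M^\nu$ vectors with $|m|=\nu$. Taking $\delta=M^{-A\nu}$ with $A$ large and summing over $\nu\ge1$ proves Eq.~\eqref{nonres}.

\section{Sub-harmonic oscillations of the DTC}
\label{sec:DTC}

We can now state the main result. Let $\ell=\ln(1/g)$, and distinguish two cases:
\begin{equation}
\label{tau}
\tau=\begin{cases}\exp(c\,\ell^2/\ln\ell),&\text{(a) $V$ symmetry-preserving, $\pi$ or $0\pi$ phase},\\[2pt]
\exp(c\,\ell^{3/2}/\ln\ell),&\text{(b) $V$ arbitrary, $\pi$ phase}.\end{cases}
\end{equation}
\emph{For almost every sample there is $g_0>0$ with the following property. For all $0<g<g_0$, all $N\ge\ell^3$ and all $V$ as in} (a) \emph{or} (b)\emph{, there is an operator $\Psi$ on the first $\lceil\ell^3\rceil$ spins with}
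\begin{equation}
\label{main1}
\|\Psi-\psi_\pi\|\le C\sqrt g,\qquad\|U^\dagger\Psi U+\Psi\|\le1/\tau .
\end{equation}
\emph{Moreover, for all $n_0\ge0$ and $n\ge1$,}
\begin{equation}
\label{main2}
\big\|\mathcal M(X_1)-f_1^\pi\psi_\pi\big\|\le C\Big(\sqrt g+\frac1n\Big)+\frac{n_0+n}\tau .
\end{equation}
\emph{At a fixed small $g$, these statements fail with probability at most $\ell^{-p}$.}

The norms are operator norms, so Eq.~\eqref{main2} covers every initial state. For the product state polarized along $x$, used in Ref.~\cite{XuDeng}, we have $\langle\psi_\pi\rangle=f_1^\pi$. The peak at $\pi/T$ then keeps the height $(f_1^\pi)^2$, up to small errors, in every long window that ends well before $\tau$. In both cases $\tau$ exceeds every power of $1/g$ as $g\to0$.

For the proof we choose $L=\lceil\ell^3\rceil$ and assume Eqs.~\eqref{loc} and \eqref{nonres} in that box. They fail with probability at most $M^{-p}$. By the Borel-Cantelli lemma, they almost surely hold for all large $L$. The rest of the argument is deterministic.

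\subsection{Mode expansion}

Let $\{e_a\}$ be the real orthonormal basis formed by the edge vectors and the pairs $\sqrt2\,{\rm Re}\,u_\alpha$, $\sqrt2\,{\rm Im}\,u_\alpha$. Both members of a pair have center $x_a=x_\alpha$, and edge vectors have center $1$ or $M$. All $e_a$ obey Eq.~\eqref{loc} after adjusting $A$ and $\mu$. Put $\eta_a=\gamma(e_a)$, and let $\psi$ be the left $\pi$ mode among them, so that $\|\psi-\psi_\pi\|\le e^{-cM}$. We write $\mathcal A_y$ for the algebra generated by the $\eta_a$ with $x_a\le y$.

Let $\mathcal U$ be the automorphism that acts on the bulk modes as $O$ does and multiplies the edge modes by exactly $\pm1$. Modes in the left half of the box hardly feel its right end. For the chain of $N\ge L$ spins this gives
\begin{equation}
\label{box}
\|U_0^\dagger\eta_aU_0-\mathcal U\eta_a\|\le e^{-cM}\qquad(x_a\le M/2).
\end{equation}

Any operator in the box has an expansion $B=\sum_SB_S\eta_S$ in ordered products $\eta_S=\prod_{a\in S}\eta_a$. Let $\nu(S)$ count the bulk pairs that have exactly one member in $S$, and define
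\begin{equation}
\|B\|_w=\sum_S|B_S|\,w^{\nu(S)},\qquad w\ge1 .
\end{equation}
This norm dominates the operator norm, increases with $w$ and is submultiplicative. Complete pairs carry no weight, which will allow us to handle Jordan-Wigner strings.

Let $PB=(B+\psi B\psi)/2$ and $QB=(B-\psi B\psi)/2$ be the parts of $B$ that commute and anticommute with $\psi$. Both maps commute with $\mathcal U$ and do not increase $\|\cdot\|_w$. Suppose $B=QB\in\mathcal A_{M/2}$, and in the $0\pi$ phase suppose also that $B$ is odd in the Majorana operators. Then $\mathcal U+1$ can be inverted on $B$, and
\begin{equation}
\label{inv}
\|(\mathcal U+1)^{-1}B\|_w\le\|B\|_{\Lambda w},\qquad\Lambda=4M^A .
\end{equation}
To see this, consider one monomial. If $\nu=\nu(S)\ge1$, it is a sum of $2^\nu$ eigenoperators of $\mathcal U$, each of norm $w^\nu$. Their eigenvalues are $\pm e^{im\cdot\epsilon}$ with $|m|=\nu$, so Eq.~\eqref{nonres} bounds every inverse denominator by $2M^{A\nu}$. If $\nu=0$, the monomial consists of complete pairs and left edge modes. It anticommutes with $\psi$ only if it contains the zero mode, which is impossible in the $\pi$ phase. In the $0\pi$ phase it is odd, so it does not also contain $\psi$, and its eigenvalue is $+1$. This proves Eq.~\eqref{inv}. The inverse preserves parity, the range of $Q$ and each $\mathcal A_y$.

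Let $V^{\rm box}$ be the sum of the terms $V_j$ supported in the box. For any $r\ge1$, Appendix~\ref{app:norm} constructs a Hermitian truncation $\bar V(t)$ of it, even if $V$ preserves the symmetry, such that
\begin{equation}
\label{Vbounds}
\begin{gathered}
{}[\bar V,\mathcal A_y]\subset\mathcal A_{y+2r},\qquad\|V^{\rm box}-\bar V\|\le e^{C\ln^2M-cr},\\
\|\bar V\|_w\le(wM)^C\ \text{ in case (a)},\qquad\|\bar V\|_w\le e^{C\ln^2(wM)}\ \text{ in case (b)}.
\end{gathered}
\end{equation}

\subsection{Dressed $\pi$ mode}

We build $\Psi=\sum_{j=0}^kg^j\Psi_j$ order by order, as is customary for strong edge modes~\cite{Kells,Kemp}, and take $r=M/(8k)$. The Dyson terms of $\bar V$ are
\begin{equation}
\mathcal W_0={\rm id},\qquad\mathcal W_l(t)B=-i\int_0^t[\bar V(t'),\mathcal W_{l-1}(t')B]\,dt' .
\end{equation}
The formal series $\mathcal W=\sum_lg^l\mathcal W_l(1)$ is conjugation by a unitary, so it is multiplicative. We want $\mathcal U\Psi+\mathcal W\Psi=0$ and $\Psi^2=1$ through order $k$. Starting from $\Psi_0=\psi$, define
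\begin{equation}
\label{recursion}
P\Psi_j=-\frac12\,\psi\,P\sum_{l=1}^{j-1}\Psi_l\Psi_{j-l},\qquad
Q\Psi_j=-(\mathcal U+1)^{-1}Q\sum_{l=1}^j\mathcal W_l(1)\Psi_{j-l}.
\end{equation}
By induction and Eq.~\eqref{Vbounds}, $\Psi_j\in\mathcal A_{1+2rj}\subset\mathcal A_{M/2}$, and $\Psi_j$ is odd in case (a). Hence Eq.~\eqref{inv} applies at each step.

Suppose both desired identities hold below order $j$. Since $\Psi^2-1$ commutes with $\Psi$, its coefficient of order $j$ commutes with $\psi$. That coefficient therefore equals its own $P$ part, which vanishes by the first of Eqs.~\eqref{recursion}. Next, multiplicativity gives
\begin{equation}
\mathcal U(\Psi^2)-\mathcal W(\Psi^2)=\tfrac12\{\mathcal U\Psi+\mathcal W\Psi,\ \mathcal U\Psi-\mathcal W\Psi\}.
\end{equation}
The left side vanishes through order $j$, and $\mathcal U\Psi-\mathcal W\Psi=-2\psi+O(g)$. So the coefficient of order $j$ in $\mathcal U\Psi+\mathcal W\Psi$ anticommutes with $\psi$. It equals its own $Q$ part, which vanishes by the second of Eqs.~\eqref{recursion}. Both identities thus hold through order $k$. In particular, the exactly resonant terms, which commute with $\psi$, cancel automatically.

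To estimate the coefficients, put $w_j=\Lambda^{k-j}$, $s_j=\|\Psi_j\|_{w_j}$ and $K=1+2\sup_t\|\bar V(t)\|_{w_0}$. Equations~\eqref{inv} and \eqref{recursion} give $s_0=1$ and
\begin{equation}
s_j\le\frac12\sum_{l=1}^{j-1}s_ls_{j-l}+\sum_{l=1}^j\frac{K^l}{l!}\,s_{j-l}.
\end{equation}
The partial sums $\Sigma_j=\sum_{l=1}^js_l(8K)^{-l}$ then satisfy
\begin{equation}
\Sigma_j\le\tfrac12\Sigma_{j-1}^2+(e^{1/8}-1)(1+\Sigma_{j-1}).
\end{equation}
By induction $\Sigma_j\le1/2$, so $s_j\le(8K)^j$.

Since $\ln M\le C\ln\ell$, Eq.~\eqref{Vbounds} gives $\ln K\le Ck\ln\ell$ in case (a) and $\ln K\le Ck^2\ln^2\ell$ in case (b). We choose
\begin{equation}
k=\lfloor c\,\ell/\ln\ell\rfloor\ \text{ in case (a)},\qquad k=\lfloor c\sqrt\ell/\ln\ell\rfloor\ \text{ in case (b)},
\end{equation}
with $c$ so small that $8gK\le\sqrt g$. Then $\|\Psi-\psi\|_1\le2\sqrt g$, which proves the first of Eqs.~\eqref{main1}.

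It remains to compare with the true evolution of the full chain. Define
\begin{equation}
\Phi_j(t)=\sum_{l=0}^j\mathcal W_l(t)\Psi_{j-l},\qquad\Phi(t)=\sum_{j=0}^kg^j\Phi_j(t)\in\mathcal A_{M/2}.
\end{equation}
We have $\Phi(0)=\Psi$, $\Phi(1)=-\mathcal U\Psi$, $\|\Phi_j\|_1\le2(8K)^j$ and $\|\Phi\|_1\le4$. Differentiation gives
\begin{equation}
\dot\Phi+ig[V,\Phi]=ig[V-\bar V,\Phi]+ig^{k+1}[\bar V,\Phi_k].
\end{equation}
The last term has norm at most $(8gK)^{k+1}$. In the first term on the right, $V^{\rm box}-\bar V$ is controlled by Eq.~\eqref{Vbounds}. The $V_j$ outside the box commute with $\Phi$. The finitely many $V_j$ that straddle its end commute with each $\eta_a\in\mathcal A_{M/2}$ up to $e^{-cM}$, by Eq.~\eqref{loc}.

Duhamel's formula bounds $\|W\Psi W^\dagger-\Phi(1)\|$ by the sum of these errors. Also $\|U_0^\dagger\Psi U_0-\mathcal U\Psi\|\le CMe^{-cM}$ by Eq.~\eqref{box}. Hence
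\begin{equation}
\|U^\dagger\Psi U+\Psi\|=\|U_0^\dagger\Psi U_0+W\Psi W^\dagger\|\le e^{-(k+1)\ell/2}+Ce^{C\ln^2M-cM/k}.
\end{equation}
Since $M/k\ge\ell^2$, the second term is negligible. This proves the second of Eqs.~\eqref{main1}, with $\tau$ as in Eq.~\eqref{tau}.

\subsection{End spin}

Iterating the last bound gives
\begin{equation}
\label{psit}
\|(-1)^tU^{-t}\psi U^t-\psi\|\le4\sqrt g+t/\tau .
\end{equation}
Now expand $X_1=\gamma_1=\sum_ae_a(1)\eta_a$. Modes with $x_a>M/2$ have exponentially small coefficients. On the remaining modes other than $\psi$, the eigenvalues of $\mathcal U$ stay at distance at least $\Delta$ from $-1$. Therefore
\begin{equation}
X_1=f_1^\pi\psi+(\mathcal U+1)B+O(e^{-cM}),
\end{equation}
where $B\in\mathcal A_{M/2}$ is linear in the $\eta_a$ and $\|B\|\le1/\Delta$. At most $CM$ terms of $V$ act on the box, so Eq.~\eqref{box} gives $\|U^\dagger BU-\mathcal UB\|\le CgM$. By Eq.~\eqref{tele},
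\begin{equation}
\|\mathcal M(X_1)-f_1^\pi\mathcal M(\psi)\|\le C(1/n+gM).
\end{equation}
Together with Eq.~\eqref{psit} and $gM\le\sqrt g$, this proves Eq.~\eqref{main2}.

\section{Robustness of the DTC}
\label{sec:robust}

The main result uses disorder in both phases and symmetry in the $0\pi$ phase. We now show that neither can be omitted. We take $N\to\infty$ first and use perturbations acting near the left end, so that $W=1+O(g)$.

On the half-line, Eq.~\eqref{gap} needs only the condition $f_1=0$. It shows that $-1$ is a simple, isolated eigenvalue of $O$. So $X_1-f_1^\pi\psi_\pi=\gamma((O+1)b)$ for a square-summable vector $b$, and Eq.~\eqref{tele} gives
\begin{equation}
\label{reduce}
\|\mathcal M(X_1)-f_1^\pi\mathcal M(\psi_\pi)\|\le C(1/n+g).
\end{equation}

First consider the $0\pi$ phase, with or without disorder, and add $gX_1$ to $H_1$. Then $W=e^{-igt_1X_1}$. The product mode $\chi=i\psi_0\psi_\pi$ obeys $U_0^\dagger\chi U_0=-\chi$, and expanding $W$ yields
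\begin{equation}
U^\dagger\chi U+\chi=2gt_1(f_1^0\psi_\pi-f_1^\pi\psi_0)+O(g^2),\qquad U^\dagger\psi_0U+\psi_0=2\psi_0+O(g).
\end{equation}
Applying Eq.~\eqref{tele} to both relations and using Eq.~\eqref{reduce}, we find
\begin{equation}
\|\mathcal M(X_1)\|\le C\Big(g+\frac1{gn}\Big).
\end{equation}
The peak at $\pi/T$ is thus absent for $n\gg1/g$, in every initial state. This agrees with the sensitivity to longitudinal fields seen numerically in Refs.~\cite{XuDeng,Mockel}. Case (b) shows that no such collapse occurs as $g\to0$ in the disordered $\pi$ phase.

Next consider a clean chain, with constant odd and even angles, at any point of either phase. Appendix~\ref{app:clean} constructs a symmetry-preserving perturbation on finitely many spins, independent of $g$, for which
\begin{equation}
\label{clean}
\limsup_{g\to0}\|\mathcal M(X_1)\|_{\rm HS}\le C/\sqrt s,\qquad n=\lceil s/g^2\rceil,\quad s\ge1 .
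\end{equation}
At $g=0$ the same norm tends to $f_1^\pi>0$ as $n\to\infty$. The response therefore decays within a time of order $g^{-2}$, which is the golden-rule scale predicted in Ref.~\cite{Yeh}. Topology and symmetry alone do not guarantee a longer lifetime. With disorder of any width, case (a) applies to this same perturbation.

\section{Summary}
\label{sec:sum}

We have proved that the boundary DTC of a disordered driven Ising chain outlives every power of the inverse interaction strength. This holds at every gapped point of the $\pi$-mode region, for arbitrarily weak disorder and for all initial states. In the $\pi$ phase it also holds without Ising symmetry. The proof rests on a recursion for the gradients of the quasi-energies, which bounds all many-particle denominators at any localization length. Two counterexamples show where disorder and symmetry are required.

The result is asymptotic in $g$, and its constants depend on the disorder distribution. We do not claim that the lifetime is infinite or that Eq.~\eqref{tau} is optimal. The non-resonance proof uses disorder in both $J_j$ and $h_j$, and the other couplings of Ref.~\cite{XuDeng} are covered only as part of $gV$. Extending Eq.~\eqref{nonres} to that whole family is a natural next step.

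\appendix

\section{Proof of Eqs.~(\ref{loc}) and (\ref{spacing})}
\label{app:loc}

Localization of one-dimensional random operators by transfer matrices is classical~\cite{CKM,Bucaj}. We give a direct proof of the finite-volume statements that we need.

We use Furstenberg's theorem in the following form~\cite{BL}. Let $G_1,G_2,\dots$ be independent, identically distributed, bounded matrices in $SL(2,\mathbb R)$. Suppose their support generates a noncompact group that leaves no finite set of lines invariant. Then $r^{-1}\mathbb E\ln|G_r\cdots G_1v|$ converges to a positive limit, uniformly in the unit vector $v$.

First, we apply this to $G_j=\mathsf T_{2j}\mathsf T_{2j-1}$. The quotient $G^{-1}G'$ of two values that differ only in the odd angle is a hyperbolic diagonal matrix. The quotient $G'G^{-1}$ of two values that differ only in the even angle is such a matrix conjugated by ${\rm Rot}(\epsilon/2)$. For $\epsilon\in(0,\pi)$ the two have no common axis, so the hypotheses hold. They hold for the inverses as well.

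By continuity, each point of $I$ has a neighborhood and a length $r_0$ for which $\mathbb E\ln|G_{r_0}\cdots G_1v|\ge1$ for all unit $v$. The logarithm is bounded, so $\mathbb E|G_{r_0}\cdots G_1v|^{-s}\le1-s/2$ for small $s>0$. Iterating, and covering $I$ by finitely many neighborhoods, we obtain $s\in(0,1)$ with
\begin{equation}
\label{moment}
\mathbb E|\mathsf T_{y-1}\cdots\mathsf T_xv|^{-s}+\mathbb E|\mathsf T_x^{-1}\cdots\mathsf T_{y-1}^{-1}v|^{-s}\le Ce^{-c(y-x)}
\end{equation}
for all $\epsilon\in I$, $x\le y$ and unit $v$.

Second, let $\varphi^{\rm L}(\epsilon)$ and $\varphi^{\rm R}(\epsilon)$ solve Eq.~\eqref{transfer} starting from the left and right boundary vectors. For $x<y$ put $z=\lfloor(x+y)/2\rfloor$ and
\begin{equation}
\mathcal B^{\rm L}=\{\epsilon\in I:|\varphi^{\rm L}_z|\le e^{\mu(y-x)}|\varphi^{\rm L}_x|\},\qquad
\mathcal B^{\rm R}=\{\epsilon\in I:|\varphi^{\rm R}_z|\le e^{\mu(y-x)}|\varphi^{\rm R}_y|\}.
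\end{equation}
These sets are independent, because they depend on disjoint sets of angles. For small $\mu$, Eq.~\eqref{moment} shows that a fixed $\epsilon$ lies in either of them with probability at most $Ce^{-c(y-x)}$. Each is defined by a trigonometric polynomial of degree at most $M$, so it consists of at most $CM$ closed intervals. If the sets meet, an endpoint of one lies in the other. By independence, this has probability at most $CMe^{-c(y-x)}$.

With probability at least $1-M^{-p}/4$, the sets are therefore disjoint for all pairs with $y-x\ge C\ln M$. A normalized bulk mode is proportional to both $\varphi^{\rm L}$ and $\varphi^{\rm R}$. For all such pairs it thus obeys $\min(|u_x|,|u_y|)\le e^{-\mu(y-x)}$. Choosing $x_\alpha$ as a maximum of $|u_\alpha|$ gives Eq.~\eqref{loc}.

Third, we consider the polar angles of $\varphi^{\rm L}_x$ and $\varphi^{\rm R}_x$. The former increases strictly with $\epsilon$, the latter is nonincreasing, and eigenvalues occur when their difference is in $\pi\mathbb Z$. The matrix $\mathsf K_x$ acts on angles by an increasing map that commutes with shifts by $\pi$. Its derivative in the direction $v$ is $|v|^2/|\mathsf K_xv|^2$. This derivative lies in a fixed interval $[1/b,b]$ and has a Lipschitz logarithm.

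Consider the intervals $[\epsilon',\epsilon'+2\sigma]$, with $\epsilon'$ running over a grid of step $\sigma$ in $I$ that starts at $\min I$. If Eq.~\eqref{spacing} fails, one of them contains two eigenvalues. Let $\delta^{\rm L}_x,\delta^{\rm R}_x\ge0$ be the absolute changes of the two angles across it. Then $\delta^{\rm L}_x+\delta^{\rm R}_x\ge\pi$ for every $x$. Also $\delta^{\rm L}_1=\sigma$, $\delta_M^{\rm R}=0$ and $\delta^{\rm L}_{x+1}\le b\delta_x^{\rm L}+\sigma$. At the first site $z$ with $\delta^{\rm L}_z\ge1/b$ we have $\delta_z^{\rm L}\le2$, and hence $\delta^{\rm R}_z\ge1$.

For a fixed interval and a fixed $z$, the events $\delta^{\rm L}_z\ge1/b$ and $\delta_z^{\rm R}\ge1$ are independent. The left angle changes by at most $CM$ over the entire range of $\epsilon$. Hence the probabilities of the first event sum to at most $CM$ over the grid.

For the second event, evaluate $\varphi^{\rm R}$ at $\epsilon'$ and put $\rho_x=\sum_{y>x}|\varphi^{\rm R}_y|^2/|\varphi^{\rm R}_x|^2$. Equation~\eqref{moment} gives $\mathbb E\rho_x^{s/2}\le C$. So all $\rho_x\le\sigma^{-1/2}$, except with probability $CM\sigma^{s/4}$. Writing $\omega_x=|\varphi^{\rm R}_{x+1}|^2/|\varphi^{\rm R}_x|^2$, we have
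\begin{equation}
\rho_x=\omega_x(\rho_{x+1}+1),\qquad\delta^{\rm R}_x\le\omega_x(\delta^{\rm R}_{x+1}+\sigma)\,e^{C(\delta^{\rm R}_{x+1}+\sigma)} .
\end{equation}
If $M\sqrt\sigma$ is small and all $\rho_x\le\sigma^{-1/2}$, downward induction from $x=M$ gives
\begin{equation}
\delta_x^{\rm R}\le\sigma\rho_x\,e^{3C\sqrt\sigma(M-x)}\le2\sqrt\sigma<1 .
\end{equation}
Summing over $z$, Eq.~\eqref{spacing} fails with probability at most $CM^3\sigma^{s/4}$. This is below $M^{-p}/4$ when $\sigma$ is a sufficiently negative power of $M$.

\section{Proof of Eq.~(\ref{Vbounds})}
\label{app:norm}

The operator $V^{\rm box}$ is a sum of at most $CM$ local Pauli strings with bounded real coefficients. Up to a phase, each string is an ordered product $\gamma_F=\prod_{x\in F}\gamma_x$. Let $y$ be the number of Majorana sites to the left of its support. Either $|F|$ is even and $F\subset(y,y+C]$, or $|F|$ is odd and $[1,y]\subset F\subset[1,y+C]$. Only the first type occurs in case (a). Define a reference set of modes by $S_*=\emptyset$ for the first type and $S_*=\{a:x_a\le y\}$ for the second. In both cases $\nu(S_*)=0$.

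First, since the change of basis is orthogonal,
\begin{equation}
\label{minor}
\gamma_F=\sum_{|S|=|F|}D_S\,\eta_S,\qquad D_S=\det\big(e_a(x)\big)_{a\in S,\,x\in F}.
\end{equation}
A minor of an orthogonal matrix has the same modulus as its complementary minor. Hadamard's inequality, applied to both minors, gives
\begin{equation}
|D_S|^2\le\prod_{a\in S}\|e_a\|_F\prod_{a\notin S}\|e_a\|_{F^c},
\end{equation}
where $\|e_a\|_F\le1$ is the Euclidean norm of the restriction to $F$. We keep only the factors with $a$ in the symmetric difference $S\triangle S_*$. By Eq.~\eqref{loc},
\begin{equation}
|D_S|\le\prod_{a\in S\triangle S_*}p_a,\qquad p_a=M^Ae^{-\mu|x_a-y|/2}.
\end{equation}
Since $\nu(S)\le|S\triangle S_*|$, it follows that $\|\gamma_F\|_w\le\prod_a(1+wp_a)$.

Second, at most $C(r'+\ln M)$ modes have centers within distance $r'$ of $y$. Indeed, each of them has at least half its weight within distance $r'+C\ln M$ of $y$, while $\sum_ae_a(x)^2=1$ at every site. Take $r'=C\ln(wM)$, so that $wp_a\le1/M$ for all the other modes. This gives
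\begin{equation}
\|\gamma_F\|_w\le\prod_a(1+wp_a)\le e^{C\ln^2(wM)} .
\end{equation}
For the first type, $|F|\le C$, and Eq.~\eqref{minor} directly gives $\|\gamma_F\|_w\le(wM)^C$.

Third, we define $\bar V$ by keeping in Eq.~\eqref{minor} only those $S$ for which every $a\in S\triangle S_*$ has $|x_a-y|\le r$. This preserves Hermiticity, parity and the two norm bounds. For each string, the discarded part has norm at most
\begin{equation}
\sum_{a:\,|x_a-y|>r}p_a\ \prod_{a'}(1+p_{a'})\le e^{C\ln^2M-\mu r/2}.
\end{equation}
A retained monomial lies in $\mathcal A_{y+r}$. It commutes with every $\eta_a$ having $x_a<y-r$, because it is either even and omits $\eta_a$, or odd and contains it. Its commutator with $\mathcal A_{y'}$ therefore vanishes if $y>y'+r$ and lies in $\mathcal A_{y'+2r}$ otherwise. Summing over the strings proves Eq.~\eqref{Vbounds}.

\section{Proof of Eq.~(\ref{clean})}
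\label{app:clean}

Here $\psi=\psi_\pi$, $\mathcal U$ is conjugation by $U_0$ on the half-line, and tr is the normalized trace. The matrix $O$ is a CMV matrix with the periodic Verblunsky coefficients $(-1)^{x-1}\cos\theta_x$. We use the standard description of its spectral measure in the first basis vector $|1\rangle$~\cite{Simon}. The measure consists of finitely many atoms and a density on finitely many bands. The density is positive and analytic inside the bands, with square-root or inverse square-root behavior at their edges.

First, we construct the perturbation. Apply to $|1\rangle$ a nonzero real polynomial in $O$ that vanishes at all atoms and to high order at all band edges. This gives a real, finitely supported vector $f$ whose spectral measure has a $C^2$ density $\rho$. A polynomial with the same properties, except that it does not vanish at $-1$, gives a finitely supported vector $f^\pi+f'$. Here $f'$ lies in the absolutely continuous subspace. All matrix elements of $O^t$ between $f$ and $f$, or between $f$ and $f'$, are $O(t^{-2})$.

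Choose an open interval on which $\rho>0$, and an integer $\nu\equiv1\pmod4$ such that $\nu$ times its length exceeds $2\pi$. Let $f^{(1)},\dots,f^{(\nu)}$ be a real orthonormal basis of the span of $f,Of,\dots,O^{\nu-1}f$. Define
\begin{equation}
B=\gamma(f^{(1)})\cdots\gamma(f^{(\nu)}),\qquad V=\tfrac i2[\gamma(f^\pi+f'),B]=i\psi B+\tfrac i2[\gamma(f'),B].
\end{equation}
Both operators are Hermitian. The operator $V$ is even and acts on finitely many spins. We use it as a constant perturbation in the interaction picture, absorbing its norm into $g$, so that $W=e^{-igV}$. With $\mathcal L=i[V,\cdot\,]$ we have $\mathcal L\psi=2B$. The commutator of an even product of Majorana operators with another product is bounded by their pairwise anticommutators. Hence $\|\mathcal L\,\mathcal U^tB\|\le C(1+t)^{-2}$ for $t\geq0$.

Second, the function $G(t)={\rm tr}(B\,\mathcal U^tB)=\det\langle f^{(a)},O^tf^{(b)}\rangle$ is real, even and summable. By Andr\'eief's identity it is a positive multiple of
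\begin{equation}
\int e^{it(\epsilon_1+\dots+\epsilon_\nu)}\prod_{a<b}|e^{i\epsilon_a}-e^{i\epsilon_b}|^2\prod_a\rho(\epsilon_a)\,d\epsilon_a .
\end{equation}
Under this weight, $\sum_a\epsilon_a$ modulo $2\pi$ has a continuous density. It is positive at $\pi$ by the choice of $\nu$. Therefore $\Gamma=2\sum_{t\in\mathbb Z}(-1)^tG(t)>0$.

Third, put $\lambda=1-1/n$ and
\begin{equation}
\Xi=\psi+g\Xi_1,\qquad\Xi_1=2\sum_{t\ge0}(-\lambda)^t\mathcal U^tB .
\end{equation}
Then $\|\Xi_1\|_{\rm HS}\le C\sqrt n$, $\|\mathcal L\Xi_1\|\le C$ and $(\mathcal U+1)\Xi_1-2B=\mathcal U\Xi_1/n$. Expanding in $g$ gives
\begin{equation}
\mathcal U\Xi+W\Xi W^\dagger=\frac gn\,\mathcal U\Xi_1+g^2(\mathcal LB-\mathcal L\Xi_1)+O(g^3).
\end{equation}
Take $n=\lceil s/g^2\rceil$ and let $g\to0$. By dominated convergence, $\mathcal LB-\mathcal L\Xi_1$ tends in norm to
\begin{equation}
E=\mathcal LB-2\sum_{t\ge0}(-1)^t\mathcal L\,\mathcal U^tB .
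\end{equation}
Conjugating by $W^\dagger$, we find
\begin{equation}
\|U^\dagger\Xi U+\Xi-g^2E\|_{\rm HS}\le g^2\big(C/\sqrt s+o(1)\big).
\end{equation}
Since $\|\Xi\|_{\rm HS}\le C\sqrt s$, Eq.~\eqref{tele} implies $\limsup_{g\to0}\|\mathcal M(E)\|_{\rm HS}\le C/\sqrt s$.

Finally, ${\rm tr}(\psi\mathcal LB')=-2\,{\rm tr}(BB')$ for any $B'$, which gives ${\rm tr}(\psi E)=\Gamma$. The operator $E$ lies in the closed algebra generated by $\psi$ and the Majorana operators of the absolutely continuous subspace. In its Hilbert-Schmidt completion, $\mathcal U$ has absolutely continuous spectrum apart from the eigenoperators $1$ and $\psi$. So $E-\Gamma\psi$ is orthogonal to the kernel of $\mathcal U+1$. It can therefore be approximated arbitrarily well by $(\mathcal U+1)\Xi_2$, with $\Xi_2$ independent of $g$.

Because $W=1+O(g)$, Eq.~\eqref{tele} now gives $\|\mathcal M(E-\Gamma\psi)\|_{\rm HS}\to0$. Hence $\limsup_{g\to0}\|\mathcal M(\psi)\|_{\rm HS}\le C/(\Gamma\sqrt s)$, and Eq.~\eqref{reduce} completes the proof.

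\end{document}
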